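\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bls}{{\tiny $\blacksquare$}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\title{Note on the density of ISE and a related martingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integrated super-Brownian excursion (ISE) is a random probability measure on $\R$ which records how the labels of a large random labelled tree are spread. Chapuy and Marckert proved that the vertical profile of a uniform binary tree, its discrete derivative and its discrete integral converge jointly to the density $f_{ISE}$, its derivative and its integral. They also showed that the critical H\"older exponent of $f'_{ISE}$ is $\frac12$.

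We give a short proof of these results, without generating functions. When the tree is read in depth-first order, an increment of the discrete derivative is a sum of steps of a Dyck path, and each of these steps is selected before it is revealed. The ballot formula and one exponential martingale then give the convergence, the H\"older regularity, and the Gaussian behaviour of the small increments of $f'_{ISE}$.
\end{abstract}

\section{Introduction}

\subsection{The ISE}

Let $\mathsf e$ be a normalized Brownian excursion. Given $\mathsf e$, let $(H_r, r\in[0,1])$ be the continuous centred Gaussian process with covariance
\[\mathrm{Cov}(H_r,H_{r'})=2\min_{[r,r']}\mathsf e,\qquad r\le r'.\]
This is the head of the Brownian snake with lifetime $2\mathsf e$. The \emph{ISE}, introduced by Aldous~\cite{Al}, is the image $\mu_{ISE}$ of the Lebesgue measure on $[0,1]$ under $H$.

Bousquet-M\'elou and Janson~\cite{BMJ} showed that $\mu_{ISE}$ has almost surely (a.s.) a continuous density $f_{ISE}$. They conjectured that this density is continuously differentiable, but not twice differentiable. Chapuy and Marckert~\cite{CM} settled the conjecture through a limit theorem for binary trees. Their proof expands the moments of an increment into signed sums over trees with marked vertices. These trees are sorted by skeleton, each class is estimated by a contour integral, and the resulting exponents are optimized over all skeletons.

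\subsection{Contributions of this note}

Our purpose is to replace that computation by an elementary argument.
\begin{itemize}[itemsep=2pt, topsep=2pt, parsep=0pt, leftmargin=24pt]
\item[\bls] We prove the main theorem of~\cite{CM}, together with the $\beta$-H\"older continuity of $f'_{ISE}$ for all $\beta<\frac12$ (Theorem~\ref{thm:main} in Section~\ref{sec:statement}). About large trees we assume only the weak convergence of the label distribution and the tightness of its range. The existence of $f_{ISE}$ and the local limit theorem of~\cite{BMJ} for binary trees are not used, and are obtained along the way.
\item[\bls] With the same martingale we recover the Gaussian limit found in~\cite{CM} for the increments of $f'_{ISE}$ (Proposition~\ref{prop:gauss} in Section~\ref{sec:gauss}). It follows that $f'_{ISE}$ is not $\beta$-H\"older for any $\beta\ge\frac12$.
\end{itemize}
We neither use nor reprove the moment estimate of~\cite{CM}. Its role is taken by an exponential bound which holds on an event of large probability.

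\section{Convergence results and related work}

\subsection{Binary trees and their profile}

A \emph{binary tree} is a rooted tree in which every vertex may have a left child and may have a right child. There are $Cat(n)=\frac1{n+1}\binom{2n}{n}$ such trees with $n$ vertices, and $\bT_n$ denotes a uniformly chosen one. The root has \emph{abscissa} $0$. The left and right children of a vertex of abscissa $k$ have abscissas $k-1$ and $k+1$.

Let $M_k$ be the number of vertices of $\bT_n$ of abscissa $k$, and put
\[\Delta_k=M_k-M_{k-1},\qquad S_k=\sum_{l\le k}M_l,\qquad R_n=\max\{|k|: M_k>0\}.\]
Most of our notation omits the dependence on $n$. In particular, throughout the note,
\[s=(2n)^{1/4}.\]
We start from two known facts.

\begin{proposition}[\cite{Ma,BM}]\label{prop:known}
\textup{(a)} The random measure $\mu_n=\frac1n\sum_k M_k\,\mathsf{Dirac}_{k/s}$ converges in distribution to $\mu_{ISE}$, for the weak topology.
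\textup{(b)} The sequence $(R_n/s)_{n\ge1}$ is tight.
\end{proposition}

Part (a) is due to Marckert~\cite[Theorem 5]{Ma}, and appears in this form in~\cite[(1.1)]{BMJ}. Part (b) follows by symmetry from the convergence in law of the largest abscissa divided by $n^{1/4}$, see Bousquet-M\'elou~\cite{BM}.

\subsection{Tightness and regularity}\label{sec:statement}

Extend $\Delta$, $M$ and $S$ to real indices by linear interpolation, and set
\[\zeta^n(t)=\big(g_n(t),f_n(t),F_n(t)\big):=\left(\frac{2\Delta_{st}}{s^2},\ \frac{2M_{st}}{s^3},\ \frac{2S_{st}}{s^4}\right),\qquad t\in\R.\]
This process lives in $C_K(\R)^2\times C_{0,1}$. Here $C_K(\R)$ consists of the compactly supported continuous functions, and $C_{0,1}$ of the continuous functions tending to $0$ at $-\infty$ and to $1$ at $+\infty$. We use the uniform norm on $\R$.

For $\beta\in(0,1)$ and $L>0$, let $\cH_{\beta,L}$ be the set of functions $z:\R\to\R^3$ which equal $(0,0,0)$ on $(-\infty,-L]$, equal $(0,0,1)$ on $[L,\infty)$, and satisfy $|z(t)-z(t')|\le L|t-t'|^\beta$ for all $t,t'$. This set is compact by the Arzel\`a--Ascoli theorem.

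\begin{theorem}[Chapuy and Marckert~\cite{CM}]\label{thm:main}
The sequence $(\zeta^n)$ is tight in $C_K(\R)^2\times C_{0,1}$. More precisely, for every $\beta\in(0,\frac12)$,
\begin{equation}\label{eq:tight}
\lim_{L\to\infty}\ \inf_{n\ge1}\ \P(\zeta^n\in\cH_{\beta,L})=1.
\end{equation}
Almost surely, $\mu_{ISE}$ has a continuously differentiable density $f_{ISE}$, and $f'_{ISE}$ is $\beta$-H\"older for all $\beta<\frac12$. Finally, in distribution for the uniform norm on $\R$,
\[\zeta^n\longrightarrow\zeta,\qquad \zeta(t)=\Big(f'_{ISE}(t),\ f_{ISE}(t),\ \int_{-\infty}^t f_{ISE}(x)\,dx\Big).\]
\end{theorem}

\begin{remark}
The arXiv version of~\cite{CM}, where this is Theorem~3, works with the triple $(n^{-1/2}\Delta,n^{-3/4}M,n^{-1}S)$ taken at $n^{1/4}t$. In that scaling $f_{ISE}$ must be read as $\tilde f(t)=2^{-1/4}f_{ISE}(2^{-1/4}t)$, and the factor $2f_{ISE}^{1/2}$ of Proposition~\ref{prop:gauss} becomes $(2\tilde f)^{1/2}$.
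\end{remark}

\subsection{Related work on super-Brownian motion}

Sugitani~\cite{Su} proved that the local time of one-dimensional super-Brownian motion is continuously differentiable away from the atoms of the initial measure. Le Gall~\cite{LG} observed that this result, combined with re-rooting, gives another proof that $f_{ISE}$ is $C^1$. That route does not address the convergence of $\zeta^n$. A scaling limit for a discrete derivative, in forests of unconditioned trees, is announced by Metz-Donnadieu in~\cite{MD}.

The closest precedent for our method is due to Hong~\cite[Section 2]{Ho}. Starting from a Tanaka formula (see also Adler and Lewin~\cite{AL}), he writes an increment of the derivative of super-Brownian local time as the terminal value of a martingale, whose bracket is proportional to the mass of the interval. Le Gall and Perkins~\cite{LGP} use this representation to obtain moment bounds and the quadratic variation. Identity~\eqref{eq:tanaka} below is a discrete counterpart of Hong's formula. What we add is that, for binary trees, this counterpart is an exact count of nodes, and that conditioning on the size only creates a drift which is easy to bound.

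\section{Proof of tightness}

The theorem will follow from Kolmogorov's criterion and the next lemma.

\begin{lemma}\label{lem:main}
Let $\alpha\in(0,\frac12)$ and $\eta>0$. There are a constant $K\ge1$ and events $G_n\subset\{R_n\le Ks\}$, of probability at least $1-\eta$, with the following property. For all $n\geq 1$ and all integers $a<b$ such that $\delta:=(b-a)/s\le1$,
\[\E\left[\one_{G_n}\exp\left(\frac{|\Delta_b-\Delta_a|}{s^2\delta^\alpha}\right)\right]\le 2e^{2K^2+1}.\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:main}}

We first write $\Delta_b-\Delta_a$ as a sum of about $\delta s^4$ signs. If these were fair coins, the sum would be of order $s^2\delta^{1/2}$. We then show that their biases add up to at most the order $s^2\delta^\alpha$, and we conclude as in the proof of the Azuma--Hoeffding inequality.

\subsubsection{Depth-first exploration, signs}

Complete $\bT_n$ by putting a new leaf in the place of each missing child, and extend the abscissas to these leaves. List the $2n+1$ nodes of the completed tree in depth-first order, as $v_1,\dots,v_{2n+1}$. Let $x_j$ be the abscissa of $v_j$. Put $\eps_j=+1$ if $v_j$ belongs to $\bT_n$, and $\eps_j=-1$ if $v_j$ is a new leaf. Let $\F_j=\sigma(\eps_1,\dots,\eps_j)$.

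The node $v_1$ is the root. If $\eps_j=+1$, then $v_{j+1}$ is the left child of $v_j$. Otherwise, it is the right child of the most recently visited node which still has an unvisited right child. By induction,
\[x_j\ \text{ is $\F_{j-1}$-measurable.}\]
Define the \emph{drift} $d_j=\E[\eps_j\mid\F_{j-1}]$ and, for $I\subset\R$,
\[X(I)=\sum_{j:\,x_j\in I}\eps_j,\qquad V(I)=\#\{j:x_j\in I\},\qquad D(I)=\sum_{j:\,x_j\in I}|d_j|.\]

Every vertex of $\bT_n$ of abscissa $k-1$ or $k+1$ has exactly one child of abscissa $k$ in the completed tree. Hence
\begin{equation}\label{eq:V}
V(\{k\})=M_{k-1}+M_{k+1}+\one_{k=0}.
\end{equation}
Exactly $M_k$ of these nodes have sign $+1$, so $X(\{k\})=2M_k-V(\{k\})=\Delta_k-\Delta_{k+1}-\one_{k=0}$. Summing over $k$, we get
\begin{equation}\label{eq:tanaka}
\Delta_b-\Delta_a=-X\big([a,b)\big)-\one_{a\le0<b}\qquad\text{for all integers }a<b.
\end{equation}

\subsubsection{The drift and the ballot formula}

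\begin{lemma}\label{lem:drift}
For each $\alpha\in[0,\frac12)$ there is a random variable $Q_\alpha\ge0$, whose mean is bounded uniformly in $n$, such that
\[D(I)\le Q_\alpha\,s^2\,\big(V(I)/s^4\big)^\alpha\qquad\text{for all }I\subset\R.\]
In particular, $\E D(\R)\le C_0s^2$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
Let $N=2n+2$, $h_0=0$, and $h_j=1+\eps_1+\dots+\eps_{j-1}$ for $1\le j\le N$. By the usual depth-first coding of trees, $(h_j)$ is uniform among the $Cat(n)$ paths with $N$ steps $\pm1$ which go from $0$ to $0$ and are positive in between. By the ballot formula, the number of paths which start from $h\ge1$ and first hit $0$ after $m$ steps is
\[c(m,h)=\frac hm\binom{m}{(m+h)/2}.\]
Fix $1\le j\le N-2$ and let $m=N-j\ge2$. On the event $\{h_j=h\}$,
\[d_j=2\,\frac{c(m-1,h+1)}{c(m,h)}-1=\frac{(h+1)(m-h)}{h(m-1)}-1=\frac{m-h^2}{h(m-1)}.\]

Let $B$ be the sum of $m$ signs drawn without replacement from $N/2$ pluses and $N/2$ minuses. Since $\binom N{N/2}=2(N-1)Cat(n)$, we have for $h\ge1$
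\[\P(h_j=h)=\frac{c(j,h)\,c(m,h)}{Cat(n)}=\frac{(N-1)\,h^2}{jm}\,\P(|B|=h).\]
The mean of a convex function of the sum can only increase if one draws with replacement~\cite[Theorem 4]{Hoe}, so $\E B^4\le3m^2$. When we compute $\E d_j^2$ from the last two displays, the factors $h^2$ cancel, and we find
\[\E d_j^2\le\frac N{jm}\cdot\frac{\E(m-B^2)^2}{(m-1)^2}\le\frac N{jm}\cdot\frac{4m^2}{(m-1)^2}\le16\Big(\frac1j+\frac1{N-j}\Big).\]
The final bound also holds for $j=N-1$, because $|d_j|\le1$.

Now let $q=1/(1-\alpha)\in[1,2)$ and $\|d\|_q=(\sum_j|d_j|^q)^{1/q}$. H\"older's inequality gives $D(I)\le V(I)^\alpha\|d\|_q$. By Jensen's inequality, and since $q/2<1$,
\[\E\|d\|_q\le\Big(\sum_j(\E d_j^2)^{q/2}\Big)^{1/q}=O\big(N^{1/q-1/2}\big)=O\big(s^{2-4\alpha}\big).\]
We take $Q_\alpha=s^{4\alpha-2}\|d\|_q$.
\end{proof}

\subsubsection{The good event}

For a fixed set $I$, the variables $\one_{x_j\in I}(\eps_j-d_j)$ are martingale differences of variance at most $1$. Therefore $\E|X(I)|\le\sqrt{2n+1}+C_0s^2$. Taking $a<-n$ in~\eqref{eq:tanaka}, we obtain $\E|\Delta_k|\le Cs^2$ for all $k$, with an absolute constant $C$.

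Let $L\ge1$. If $R_n\le Ls$, then $\max_kM_k\le\sum_{|k|\le Ls}|\Delta_k|$. By Markov's inequality,
\[\P\big(\max_kM_k>\lambda s^3\big)\le\P(R_n>Ls)+3CL/\lambda\qquad(\lambda>0).\]
By Proposition~\ref{prop:known}(b), the sequence $s^{-3}\max_kM_k$ is thus tight. By~\eqref{eq:V}, so is $s^{-3}\max_kV(\{k\})$. We can therefore choose $K\ge1$ such that, for every $n$, the event
\begin{equation}\label{eq:G}
G_n=\Big\{R_n\le Ks,\quad \max_kV(\{k\})\le Ks^3,\quad Q_\alpha\le K\Big\}
\end{equation}
has probability at least $1-\eta$.

\subsubsection{An exponential martingale}

For each $j$, let $z_j$ be an $\F_{j-1}$-measurable complex variable with $|\mathrm{Im}\,z_j|<\pi/2$. Then $\E[e^{z_j\eps_j}\mid\F_{j-1}]=\cosh z_j+d_j\sinh z_j$, and this quantity has a positive real part. Conditioning successively, we get
\begin{equation}\label{eq:mart}
\E\prod_{j=1}^{2n+1}\frac{e^{z_j\eps_j}}{\cosh z_j+d_j\sinh z_j}=1.
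\end{equation}
Take $z_j=u\one_{x_j\in I}$, with $u$ real and $I=[a,b)$. As $\cosh u+d_j\sinh u=(1+d_j\tanh u)\cosh u$ is at most $e^{|ud_j|+u^2/2}$, this gives
\[\E\exp\Big(uX(I)-\tfrac12u^2V(I)-|u|D(I)\Big)\le1.\]
On $G_n$ we have $V(I)\le K\delta s^4$, and hence $D(I)\le K^2s^2\delta^\alpha$ by Lemma~\ref{lem:drift}. Choose $u=\pm s^{-2}\delta^{-\alpha}$. Then $\frac12u^2V(I)+|u|D(I)\le2K^2$ on $G_n$, so that $\E[\one_{G_n}e^{uX(I)}]\le e^{2K^2}$ for both signs. Finally, $|\Delta_b-\Delta_a|\le|X(I)|+1$ by~\eqref{eq:tanaka}, and $|u|\le1$ because $\delta\ge1/s$. Lemma~\ref{lem:main} follows.\qed

\subsection{End of the proof of Theorem~\ref{thm:main}}

Fix $0<\beta<\alpha<\frac12$ and $\eta>0$, and choose $p$ with $\alpha-1/p>\beta$. On $G_n$, the process $\zeta^n$ equals $(0,0,0)$ to the left of $-K-2$ and $(0,0,1)$ to the right of $K+2$. By Lemma~\ref{lem:main}, there is a constant $C$ independent of $n$ such that
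\[\E\big[\one_{G_n}|g_n(t)-g_n(t')|^p\big]\le C|t-t'|^{\alpha p}\]
for $t,t'\in s^{-1}\Z$ with $|t-t'|\le1$. By linear interpolation and the triangle inequality, this extends to all $t,t'\in[-K-2,K+2]$, with a larger $C$. Kolmogorov's criterion~\cite[Theorem I.2.1 and its proof]{RY} then bounds the mean of the $\beta$-H\"older constant of $\one_{G_n}g_n$ in terms of $C,K,p,\alpha,\beta$ only.

The other two coordinates are controlled by the first, since by definition
\begin{equation}\label{eq:int}
f_n(t)-f_n(t')=\int_{t'}^tg_n\big(\lceil sx\rceil/s\big)\,dx,\qquad F_n(t)-F_n(t')=\int_{t'}^tf_n\big(\lceil sx\rceil/s\big)\,dx.
\end{equation}
Indeed, on $G_n$, a bound on the H\"older constant of $g_n$ gives a bound on $\|g_n\|_\infty$, then on $\|f_n\|_\infty$, and these are Lipschitz constants for $f_n$ and $F_n$. So for $L$ large enough, $\P(\zeta^n\in\cH_{\beta,L})\ge1-2\eta$ for all $n$. This proves~\eqref{eq:tight}.

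Let $(g,f,F)$ be a subsequential limit in distribution of $\zeta^n$. The sets $\cH_{\beta,L}$ are closed, so for each $\beta<\frac12$ this limit a.s.\ lies in one of them. By Skorokhod's representation theorem we may assume that the convergence is uniform and almost sure. Passing to the limit in~\eqref{eq:int} gives $f'=g$ and $F'=f$. The distribution function of $\mu_n$ is $t\mapsto F_n(\lfloor st\rfloor/s)$, which converges to $F$. By Proposition~\ref{prop:known}(a), the measure $f(t)\,dt$ has the law of $\mu_{ISE}$. Thus $\mu_{ISE}$ has a density with the stated regularity, and every subsequential limit has the law of $\zeta$.\qed

\subsection{Another consequence of the martingale}\label{sec:gauss}

We now use~\eqref{eq:mart} with imaginary parameters, to show that the exponent $\frac12$ cannot be reached. Write $f=f_{ISE}$ and
\[Y_\delta(t)=\frac{f'(t+\delta)-f'(t)}{\sqrt\delta}.\]

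\begin{proposition}\label{prop:gauss}
Let $t_0\in\R$, and let $\mathcal N$ be a standard Gaussian variable independent of $f$. Then
\[Y_\delta(t_0)\xrightarrow[\delta\downarrow0]{(d)}2\sqrt{f(t_0)}\,\mathcal N,\]
and the same holds conditionally on any event of positive probability determined by $f$. Moreover, a.s., $\limsup_{\delta\downarrow0}|Y_\delta(t)|=\infty$ for Lebesgue-almost every $t$ such that $f(t)>0$. In particular, a.s., $f'$ is differentiable at almost no point of $\{f>0\}$, and it is not $\frac12$-H\"older on any open interval which meets the support of $f$.
\end{proposition}

We need one more classical fact, the invariance under re-rooting (see \cite{MM} and \cite[Theorem~2.3]{LGW}). If $U$ is uniform on $[0,1]$ and independent of $H$, then $r\mapsto H_{(U+r)\bmod1}-H_U$ has the law of $H$. The occupation density of this process is $f(H_U+\cdot)$, and given $H$ the variable $H_U$ has density $f$. Hence, for every bounded measurable functional $\Psi$,
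\begin{equation}\label{eq:reroot}
\E\,\Psi(f)=\E\int_\R f(x)\,\Psi\big(f(x+\cdot)\big)\,dx.
\end{equation}

\begin{proof}
Fix $\theta\in\R$ and a bounded interval $J$. We first show that, in probability as $\delta\downarrow0$,
\begin{equation}\label{eq:avg}
\int_J\big(W_\delta(t)-1\big)\,dt\longrightarrow0,\qquad\text{where }\ W_\delta(t)=\exp\Big(\ii\theta Y_\delta(t)+\frac{2\theta^2}\delta\int_t^{t+\delta}f\Big).
\end{equation}
The idea, familiar from Knight's theorem~\cite[Chapter V]{RY}, is that exponential martingales built on disjoint sets of steps are uncorrelated.

Let $\eta>0$, and take $K$ and $G_n$ as in~\eqref{eq:G}, say with $\alpha=\frac14$. Fix $\delta\in(0,1)$. The inequalities below hold for $n$ large enough, depending on $\delta$, $K$ and $\theta$. Put
\[u=-\frac{2\theta}{s^2\sqrt\delta},\qquad I_t=[st,st+s\delta),\qquad W^n(t)=e^{\ii uX(I_t)}(\cos u)^{-V(I_t)}.\]
Realize the convergence of Theorem~\ref{thm:main} almost surely. Then, uniformly in $t$, we have $uX(I_t)\to\theta Y_\delta(t)$ by~\eqref{eq:tanaka}, and $s^{-4}V(I_t)\to\int_t^{t+\delta}f$ by~\eqref{eq:V}. Also $-s^4\log\cos u\to2\theta^2/\delta$. Hence $\int_JW^n$ converges in distribution to $\int_JW_\delta$ as $n\to\infty$.

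We compare $W^n$ with a bounded martingale. Let $A_t$ consist of the first $\lfloor2K\delta s^4\rfloor$ indices $j$ such that $x_j\in I_t$, or of all of them if there are fewer. The event $\{j\in A_t\}$ belongs to $\F_{j-1}$. Define
\[Z(t)=\prod_{j\in A_t}\frac{e^{\ii u\eps_j}}{\cos u+\ii d_j\sin u},\qquad\text{so that}\qquad|Z(t)|\le(\cos u)^{-2K\delta s^4}\le\Gamma:=2e^{4K\theta^2}.\]
By~\eqref{eq:mart}, $\E Z(t)=1$. If $|t-t'|\ge\delta$, then $A_t$ and $A_{t'}$ are disjoint, and~\eqref{eq:mart} with $z_j=\ii u(\one_{j\in A_t}-\one_{j\in A_{t'}})$ gives $\E[Z(t)\overline{Z(t')}]=1$. Therefore
\[\E\,\Big|\int_J\big(Z(t)-1\big)\,dt\Big|^2\le2\delta\,|J|\,\Gamma^2.\]

The interval $I_t$ contains at most $2s\delta$ integers. So on $G_n$ the set $A_t$ contains every $j$ with $x_j\in I_t$, and we have $|W^n(t)|\le\Gamma$ and $Z(t)=W^n(t)\prod_{j\in A_t}(1+\ii d_j\tan u)^{-1}$. Each factor of this product has modulus at most $1$ and lies within $|d_j\tan u|\le2|ud_j|$ of $1$. Hence $|Z(t)-W^n(t)|\le2\Gamma|u|D(I_t)$ on $G_n$. Since $\int_\R D(I_t)\,dt=\delta D(\R)$, Lemma~\ref{lem:drift} yields
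\[\E\Big[\one_{G_n}\int_J|Z(t)-W^n(t)|\,dt\Big]\le4\Gamma C_0|\theta|\sqrt\delta.\]
Combine the last two displays and let $n\to\infty$. For every $\kappa>0$ we obtain
\[\P\Big(\Big|\int_J(W_\delta-1)\Big|>\kappa\Big)\le\eta+\frac{C\sqrt\delta}{\kappa},\]
where $C$ does not depend on $\delta$. Letting $\delta\to0$ and then $\eta\to0$ proves~\eqref{eq:avg}.

\medskip
We now pass from averages to the point $t_0$. Any sequence $\delta\to0$ has a subsequence along which~\eqref{eq:avg} holds a.s.\ for all $J$ with rational endpoints. We have $|W_\delta|\le e^{2\theta^2\|f\|_\infty}$, and the indicators of these intervals span a dense subspace of $L^1(\R)$. So along the subsequence, a.s., $\int\varphi\,(W_\delta-1)\to0$ simultaneously for all $\varphi\in L^1(\R)$. Replace $\varphi$ by $\varphi e^{-2\theta^2f}$, and note that $e^{-2\theta^2f}W_\delta-e^{\ii\theta Y_\delta}\to0$ uniformly, because $f$ is uniformly continuous. We find that a.s.
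\[\int_\R\varphi(t)\rho_\delta(t)\,dt\longrightarrow0\quad\text{for all }\varphi\in L^1(\R),\qquad\text{where }\ \rho_\delta(t)=e^{\ii\theta Y_\delta(t)}-e^{-2\theta^2f(t)}.\]
Let $\Phi$ be a bounded measurable functional. By~\eqref{eq:reroot} and bounded convergence,
\[\E\big[\Phi(f)\rho_\delta(t_0)\big]=\E\int_\R f(x)\,\Phi\big(f(x+\cdot)\big)\,\rho_\delta(x+t_0)\,dx\longrightarrow0.\]
The initial sequence was arbitrary, so this holds as $\delta\downarrow0$, for every $\theta$. Taking for $\Phi$ the indicator of an event and applying L\'evy's continuity theorem, we get the conditional convergence in distribution.

Finally, consider the event $\{f(t_0)>0,\ \sup_{0<\delta<1}|Y_\delta(t_0)|\le L\}$. If it had positive probability, then conditionally on it the variables $Y_\delta(t_0)$ would be bounded by $L$, while their limit law would have unbounded support. So this event is negligible for every $L$ and $t_0$. Since $f'$ is bounded, it follows that $\limsup_{\delta\downarrow0}|Y_\delta(t_0)|=\infty$ a.s.\ on $\{f(t_0)>0\}$. Fubini's theorem gives the remaining assertions.
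\end{proof}

\begin{remark}
Under the canonical measure of super-Brownian motion, the set where the local time is positive is an interval~\cite[Theorem 1.4]{Ho}. By scaling, the same is true of $\{f>0\}$. This set therefore differs from the support of $f$ by only two points.
\end{remark}

\end{document}
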